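\documentclass{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\qed}{{\hfill\rule{4pt}{7pt}}\medskip}
\def\pf{\noindent {\it Proof.} }
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Tightness of the Johnson bounds\\ for the $q$-ary Z-channel and H-packings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the $q$-ary Z-channel a nonzero symbol may turn into zero at an unknown position. Codes of length $n$ and constant weight $w$ which correct one such error are the packing version of the H-designs $H(n,g,w,w-1)$, where $g=q-1$. The Johnson upper bound on their size exceeds the Graham-Sloane lower bound by a constant factor when $w/n$ is fixed in $(0,1)$, and by an unbounded factor when $w/n\to1$ and $g\to\infty$. Using colorings whose coefficients depend on the support of a word, we show that the Johnson bound is correct within a factor $16/3$ for all $n$, $g$ and $w$. We also show that it is asymptotically exact in two ranges: when $(n-w)g=o(n)$, and, uniformly in $n$, when $g\to\infty$ and $w/n$ is bounded away from $1$. Without the weight constraint, the largest code has size $\Theta(q^n/\max\{n,q\})$, with absolute constants.
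\end{abstract}

\section{Introduction}

Consider words of length $n$ over the alphabet $\{0,1,\dots,g\}$, together with the operation which replaces one nonzero symbol by $0$. We ask how many words can be chosen so that this operation can always be undone. The question belongs both to coding theory and to design theory, and we describe the two settings in turn.

In coding theory the operation models a component which fails silently and returns a default value. It differs from an erasure in that the receiver cannot tell a false zero from a true one. For $g=1$ this is the binary Z-channel. There the codes of Varshamov and Tenengolts \cite{VT}, and the constant weight codes of Graham and Sloane \cite{GS}, are optimal within a factor of about $2$. Their method is to give every possible error its own label and to fix the sum of the labels. For general $g$ it needs $ng$ labels. On the other hand, a received word with $z$ zeros can arise from an error in only $zg$ ways. The problem is whether a code can exploit this, although the set of zeros changes from one word to the next.

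In design theory a word of weight $w$ is a block which meets $w$ out of $n$ groups of size $g$, in one point each. The perfect codes are then the H-designs of strength $w-1$, which go back to Hanani \cite{Hanani} and Mills \cite{Mills}. When the block size is fixed, nearly perfect packings are supplied by the nibble method \cite{FR,PS}. Some families of designs with $w=n-1$ and $g$ growing with $n$ appear in \cite{Potapov}. To our knowledge, for fixed $g$ and linear block size the best general construction has been that of Graham and Sloane.

Section \ref{preliminary} fixes the notation, records the known bounds and sets up the graph model. In Section \ref{general} we determine the order of magnitude of the optimal codes for all parameters, and their asymptotic size when there are few zeros. In Section \ref{large} we determine their asymptotic size for linear weights and large alphabets, with no relation required between $g$ and $n$. Codes with no weight constraint are treated in Section \ref{free}. Section \ref{conclusion} lists the cases in which the leading constant remains unknown, among them the binary one.

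\section{Preliminaries} \label{preliminary}

Write $[n]=\{1,\dots,n\}$ and $q=g+1$. The {\it support} of a word $y\in\{0,1,\dots,g\}^n$ is the set of positions holding a nonzero symbol, and the {\it weight} of $y$ is the size of its support. Let $X(n,g,w)$ be the set of words of weight $w$, so that $|X(n,g,w)|={n\choose w}g^w$.

\subsection{The $q$-ary Z-channel}

A word $x$ is a {\it child} of $y$, and $y$ is a {\it parent} of $x$, if $x$ is obtained by replacing one nonzero symbol of $y$ by $0$. A word of weight $w$ has $w$ children and $(n-w)g$ parents. A subset of $X(n,g,w)$ is an {\it $(n,g,w)$-code}, or an {\it H-packing}, if no two of its words have a common child. It is an H-design $H(n,g,w,w-1)$ if, in addition, every word of weight $w-1$ is the child of a codeword. Let $A(n,g,w)$ be the largest size of an $(n,g,w)$-code, and let
\[
\rho(n,g,w)=\frac{A(n,g,w)}{{n\choose w}g^w}
\]
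be its density. In particular $A(n,1,w)$ is the largest size of a binary constant weight code with minimum distance $4$.

The extreme weights are easy. We have $\rho(n,g,0)=1$, and a parity check modulo $g$ gives $\rho(n,g,n)=1/g$. For the other weights Johnson's counting argument \cite{Johnson} gives two upper bounds.

\begin{prop} \label{johnson}
Let $1\le w\le n-1$ and $M=\max\{(n-w+1)g,\ w+1\}$. Then
\[
\rho(n,g,w)\le\frac1M.
\]
\end{prop}

\pf
Distinct codewords have distinct children, so $wA(n,g,w)\le{n\choose w-1}g^{w-1}$. Two distinct children of one word have a common child, so distinct codewords also have distinct parents. Hence $(n-w)gA(n,g,w)\le{n\choose w+1}g^{w+1}$.\qed

The standard lower bound is obtained by labelling the $ng$ pairs (position, nonzero symbol) with the elements of $\Z_{ng}$ and fixing the sum of the labels in a word.

\begin{prop}{\rm\cite{GS}} \label{GS}
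For all $n$, $g$ and $w$ we have $\rho(n,g,w)\ge 1/(ng)$.
\end{prop}

The two bounds agree asymptotically when $w=o(n)$. When $w=\beta n$ and $g$ is large, their ratio is about $1-\beta$. When $n-w$ is close to $n/g$, it is only about $1/g$.

\subsection{Graph models}

Let $\Gamma(n,g,w)$ be the graph on $X(n,g,w)$ in which two distinct words are adjacent if they have a common child. The $(n,g,w)$-codes are its independent sets. It has two types of edges:
\begin{enumerate}
\item[I.] the two words have the same support and differ in exactly one position;
\item[II.] the two supports differ by the exchange of one position, and the words agree on the other $w-1$ positions of their supports.
\end{enumerate}
The ends of an edge of type II have a common parent.

Proposition \ref{GS} comes from a proper coloring of this graph. For $1\le w\le n-1$, no sum of fixed labels in a smaller group is a proper coloring. Indeed, any two distinct pairs (position, nonzero symbol) can each be added to one and the same word of weight $w-1$, so their labels must differ. We shall therefore use colorings which are not sums of fixed labels, and we shall not insist that they be proper. Given any coloring of a graph, call a vertex {\it clean} if none of its neighbors has the same color. The clean vertices of one color are independent, which gives the following bound on the independence number $\alpha$.

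\begin{lemma} \label{color}
If a graph $\Gamma$ has a coloring with $N$ colors and $V$ clean vertices, then $\alpha(\Gamma)\ge V/N$.
\end{lemma}

We also use the standard fact that the independence ratio of a vertex-transitive graph is at most that of any nonempty induced subgraph (see \cite{Godsil}). The graph $\Gamma(n',g',w)$ is vertex-transitive, and for $n\le n'$ and $g\le g'$ it contains $\Gamma(n,g,w)$ as an induced subgraph.

\begin{lemma} \label{monotone}
If $w\le n\le n'$ and $g\le g'$, then $\rho(n,g,w)\ge\rho(n',g',w)$.
\end{lemma}

\section{A lower bound for all parameters} \label{general}

Our first coloring weights each symbol by a polynomial which vanishes on the zeros of the word. This is the erasure locator polynomial from the decoding of BCH codes \cite{Forney}. Here it is applied to the codeword itself.

\begin{theorem} \label{locator}
Let $1\le w\le n-1$ and let $p\ge\max\{n,g\}$ be a prime. Then
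\[
\rho(n,g,w)\ge\frac1p\left(1-\frac{(n-w)g}{p}\right).
\]
\end{theorem}

\pf
Identify the positions with $n$ distinct elements of $\F_p$, and the nonzero symbols with $g$ distinct elements of $\F_p$. For a set $Z$ of positions put $L_Z(s)=\prod_{z\in Z}(s-z)$. For $c\in\F_p$, color a word $y$ whose set of zero positions is $Z$ by
\[
f_c(y)=\sum_{s\notin Z}y_sL_Z(s)+c\sum_{z\in Z}z\ \in\F_p,
\]
where the first sum runs over the support of $y$.

If $y$ and $y'$ form an edge of type I and differ at $s$, then
\[
f_c(y)-f_c(y')=(y_s-y'_s)L_Z(s)\ne0.
\]

For the edges of type II, let $v$ be a word of weight $w+1$ with set of zero positions $W$, and let $y$ be the child of $v$ with zero positions $W\cup\{t\}$. We have $L_{W\cup\{t\}}(s)=(s-t)L_W(s)$, and this vanishes at $s=t$. So the first sum may be extended to the whole support of $v$, and
\[
f_c(y)=\sum_{s\notin W}s\,v_sL_W(s)+c\sum_{z\in W}z+t\,\big(c-B(v)\big),
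\qquad B(v)=\sum_{s\notin W}v_sL_W(s).
\]
Only the last term depends on $t$. Thus the children of $v$ receive distinct colors unless $c=B(v)$.

It follows that a word $y$ of weight $w$ is clean unless $c=B(v)$ for one of its $(n-w)g$ parents $v$. Averaging over $c$, we find a value for which at least a fraction $1-(n-w)g/p$ of the words are clean. Lemma \ref{color} completes the proof.\qed

Two choices of $p$ give the following comparisons with Proposition \ref{johnson}.

\begin{corollary} \label{order}
Let $1\le w\le n-1$, $g\ge1$ and $M=\max\{(n-w+1)g,\ w+1\}$. Then
\[
\frac{3}{16M}\le\rho(n,g,w)\le\frac1M.
\]
\end{corollary}

\pf
By Bertrand's postulate there is a prime $p$ with $2M\le p\le4M$. Since $2M\ge\max\{n,g\}$, Theorem \ref{locator} gives $\rho(n,g,w)\ge(p-M)/p^2$. This expression is decreasing in $p$ for $p\ge2M$, so it is at least $3/(16M)$.\qed

\begin{corollary} \label{few}
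If $n\to\infty$, $w\le n-1$ and $(n-w)g=o(n)$, then
\[
A(n,g,w)=(1-o(1))\frac{{n\choose w}g^w}{w+1}.
\]
\end{corollary}

\pf
The assumptions give $g=o(n)$ and $w=(1-o(1))n$. By the prime number theorem we may take $p=(1+o(1))n$ in Theorem \ref{locator}.\qed

\section{A lower bound for large alphabets} \label{large}

We now turn to the first of the two Johnson bounds. We begin with an optimal coloring for words which are short compared with the alphabet. A long word will then be cut into short blocks, and the few blocks of unusually low weight will be handled by a separate random coloring.

\subsection{An optimal coloring of short words}

The color of a word will be the sum of its symbols, altered in one coordinate for each child. The altered coordinate records which zero of that child has been filled. A related device, in which each value of a coarse syndrome is given its own coordinates of a finer one, is used for covering codes in \cite{Covering}.

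\begin{lemma} \label{base}
Let $1\le u\le k$ and $K=k-u+1$, and suppose that $K^{k-1}$ divides $g$. There are an abelian group $G$ of order $Kg$ and a map $f:\{0,1,\dots,g\}^k\to G$ with the following property. If $y$ and $y'$ form an edge of type I of any weight, or an edge of type II of weight at least $u$, then $f(y)\ne f(y')$.
\end{lemma}

\pf
Write $g=K^{k-1}m$ and let $G=\Z_K^k\times\Z_m$. Index both the positions and the first $k$ coordinates of $G$ by $\Z_k=\{0,1,\dots,k-1\}$. Let $a[r]\in\Z_K$ denote coordinate $r$ of $a\in G$, and let $e_r$ be the corresponding unit vector. Identify the $g$ nonzero symbols with the $g$ elements of the subgroup
\[
V=\Big\{a\in G:\sum_{r\in\Z_k}a[r]=0\Big\}.
\]
For a set $S$ of positions put $\sigma(S)=\sum_{s\in S}s\in\Z_k$. For $t\notin S$, let $\nu(S,t)$ be the number of positions outside $S$ which are smaller than $t$. For a word $y$ with support $Y$ define
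\[
f(y)=\sum_{s\in Y}y_s+\sum_{t\in Y}\Big(\nu(Y\setminus\{t\},t)-y_t[r_t]\Big)e_{r_t},
\qquad r_t=\sigma(Y\setminus\{t\}).
\]
Note that the indices $r_t=\sigma(Y)-t$ are distinct for distinct $t\in Y$.

Suppose that $y$ and $y'$ have the same support and differ only at $t$. Then $f(y)-f(y')$ is obtained from $y_t-y'_t$ by setting coordinate $r_t$ to zero. The only multiple of $e_{r_t}$ in $V$ is $0$, so $f(y)\ne f(y')$.

Suppose next that $y$ and $y'$ have weight at least $u$ and are obtained from a common child $x$, with support $S$, by filling distinct positions $t$ and $t'$. With $r=\sigma(S)$ we get
\[
f(y)[r]=\sum_{s\in S}x_s[r]+\nu(S,t),\qquad
f(y')[r]=\sum_{s\in S}x_s[r]+\nu(S,t').
\]
At most $k-u+1=K$ positions lie outside $S$. Hence $\nu(S,t)$ and $\nu(S,t')$ are distinct numbers in $\{0,\dots,K-1\}$, and again $f(y)\ne f(y')$.\qed

Taking $k=n$ and $u=w$ gives a proper coloring of $\Gamma(n,g,w)$ with $(n-w+1)g$ colors. A word of weight $w-1$ has exactly this many parents, and they are pairwise adjacent. So it has one parent of each color, and we obtain an exact result.

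\begin{corollary} \label{exact}
Let $1\le w\le n$ and suppose that $(n-w+1)^{n-1}$ divides $g$. Then $X(n,g,w)$ can be partitioned into H-designs $H(n,g,w,w-1)$, and
\[
\rho(n,g,w)=\frac{1}{(n-w+1)g}.
\]
\end{corollary}

\subsection{A local coloring of sets}

To separate a set from all the sets obtained by exchanging one of its elements, the Graham-Sloane coloring uses as many colors as there are elements in the ground set. In the next lemma the number of colors depends only on how many elements actually take part in the exchanges. The argument rests on the same linear algebra as the familiar fact that the circuit-hyperplanes of a matroid form a constant weight code of distance $4$ (see \cite{BPP}). Set families defined by linear independence over a finite field are also used in \cite{EIL}.

\begin{lemma} \label{local}
Let $\Omega$ be a finite set and let $p$ be a prime. There is a random map $\Theta$ from the subsets of $\Omega$ to $\Z_{p+1}$ such that, for any disjoint $O,I\subseteq\Omega$,
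\[
\Pr\Big[\Theta\big((O\setminus\{o\})\cup\{i\}\big)=\Theta(O)\textup{ for some }o\in O,\ i\in I\Big]\le\frac{1+|O|+|I|}{p-1}.
\]
\end{lemma}

\pf
Identify $\Z_{p+1}$, as a set, with $\F_p\cup\{\infty\}$. We define $\Theta$ separately on the subsets of each size $s$. The case $s=0$ is vacuous, so let $s\ge1$. Fix a nonzero vector $e\in\F_p^s$. For each $\omega\in\Omega$ choose $z_\omega\in\F_p^s$ and $a_\omega\in\F_p$, all uniformly and independently. Let $|O|=s$. If $(z_\omega)_{\omega\in O}$ is a basis, let $\ell_O$ be the linear form with $\ell_O(z_\omega)=a_\omega$ for all $\omega\in O$, and put $\Theta(O)=\ell_O(e)$. Otherwise put $\Theta(O)=\infty$.

Consider the following events:
\begin{enumerate}
\item[(a)] $(z_\omega)_{\omega\in O}$ is not a basis;
\item[(b)] for some $o\in O$, the vectors $e$ and $(z_\omega)_{\omega\in O\setminus\{o\}}$ do not form a basis;
\item[(c)] $\ell_O$ is defined and $\ell_O(z_i)=a_i$ for some $i\in I$.
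\end{enumerate}
Each of the $1+|O|$ families in (a) and (b) fails to be a basis with probability at most $\sum_{j\ge1}p^{-j}=1/(p-1)$. Since $a_i$ is independent of $\ell_O$ and $z_i$, event (c) has probability at most $|I|/p$.

Suppose that none of these events occurs, and that $O'=(O\setminus\{o\})\cup\{i\}$ satisfies $\Theta(O')=\Theta(O)$. This value is not $\infty$, so $\ell_{O'}$ is defined. The forms $\ell_O$ and $\ell_{O'}$ agree on the basis in (b), and hence they are equal. Then $\ell_O(z_i)=a_i$, a contradiction.\qed

\subsection{From short words to long words}

We combine the blocks through a labelled sum, in the manner of the concatenation used by Kabatianskii and Panchenko \cite{KP} for the Hamming metric. A small subgroup is kept free of labels and carries the coloring of Lemma \ref{local}.

\begin{theorem} \label{lift}
Let $1\le u\le k$, let $1\le w\le bk$ and let $p$ be a prime. Suppose that $(k-u+1)^{k-1}$ divides $g$. Let $\eta$ be the probability that a uniformly random $w$-subset of $[bk]$ has at most $u$ elements in $[k]$. Then
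\[
\rho(bk,g,w)\ge\frac{1-(k+1)b\eta/(p-1)}{(k-u+1)\,g\,\big(b+2k(p+1)\big)}.
\]
\end{theorem}

\pf
Cut a word $y\in X(bk,g,w)$ into blocks $y^1,\dots,y^b$ of length $k$. Let $Y_j\subseteq\Z_k$ be the support of $y^j$, and let $w_j=|Y_j|$. Take $G$, $f$ and $\sigma$ from Lemma \ref{base} and its proof, and take $\Theta$ from Lemma \ref{local} with $\Omega=[b]\times[u]$. Put
\[
O(y)=\{(j,h):w_j<h\le u\},\qquad I(y)=\{(j,w_j):1\le w_j\le u\},
\]
which are disjoint subsets of $\Omega$, and put
\[
r(y)=\sum_{j:\,w_j<u}\sigma(Y_j)\in\Z_k.
\]
Let $R=1+\lceil b/(k(p+1))\rceil$ and $H=\Z_R\times\Z_k\times\Z_{p+1}$. Then $|H|\le b+2k(p+1)$, and we can choose distinct $h_1,\dots,h_b\in H$ whose first coordinates are nonzero. Color $y$ by the pair $(c_1(y),c_2(y))\in G\times H$, where
\[
c_1(y)=\sum_{j=1}^b f(y^j),\qquad
c_2(y)=\sum_{j=1}^b\max\{w_j,u\}\,h_j+\big(0,\ r(y),\ \Theta(O(y))\big).
\]

Let $y'$ be a neighbor of $y$. Suppose first that the two words differ only in block $j$. Then all block weights agree, and the two versions of block $j$ are adjacent. If the edge has type I, or if $w_j\ge u$, then $c_1(y)\ne c_1(y')$ by Lemma \ref{base}. Otherwise the edge has type II and $w_j<u$. Then $r(y)\ne r(y')$, while all other terms of $c_2$ agree, so $c_2(y)\ne c_2(y')$.

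In the remaining case $y'$ arises by removing a symbol from a block $j$ and inserting a symbol in a block $l\ne j$. Call the removal {\it regular} if $w_j>u$, and call the insertion {\it regular} if $w_l\ge u$. A regular step changes the coefficient of $h_j$ by $-1$, or that of $h_l$ by $+1$, and it affects neither $r$ nor $O$. An irregular step changes none of the coefficients. There are three possibilities.
\begin{itemize}
\item Both steps are regular. Then $c_2(y')-c_2(y)=h_l-h_j\ne0$.
\item Exactly one step is regular. Then the first coordinate of $c_2(y')-c_2(y)$ equals that of $h_l$ or of $-h_j$, so it is nonzero.
\item Neither step is regular. Then $O(y')$ is obtained from $O(y)$ by removing $(l,w_l+1)$ and adding $(j,w_j)\in I(y)$. The last coordinate of $c_2(y')-c_2(y)$ is $\Theta(O(y'))-\Theta(O(y))$.
\end{itemize}
So $y$ is clean unless the event in Lemma \ref{local} occurs for $O(y)$ and $I(y)$.

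Let $m(y)$ be the number of blocks with $w_j\le u$. If $m(y)=0$, then $y$ is clean. In general each of these blocks contributes at most $u$ elements to $O(y)\cup I(y)$, and the other blocks contribute none. Hence $y$ fails to be clean with probability at most $(k+1)m(y)/(p-1)$. The average of $m(y)$ over all $y$ is $b\eta$. Therefore, for some choice of $\Theta$, at least a fraction $1-(k+1)b\eta/(p-1)$ of the words are clean. Now apply Lemma \ref{color} with $|G||H|$ colors.\qed

The probability $\eta$ can be made exponentially small in $k$, while the other losses in Theorem \ref{lift} are polynomial in $k$. So one value of $k$ serves all large lengths, and the required alphabet size does not depend on $n$.

\begin{theorem} \label{main}
For every $\varepsilon\in(0,1)$ there is a $g_0$ such that, for all $g\ge g_0$ and all $n\ge w\ge1$,
\[
\rho(n,g,w)\ge\frac{1-\varepsilon}{(n-w+1+\varepsilon n)\,g}.
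\]
\end{theorem}

\pf
Let $\theta=\varepsilon/4$. Fix an integer $k\ge2/\theta$ with $20k^2e^{-2\theta^2k}\le\theta^2$. Put
\[
n_0=\lceil30k^2/\theta\rceil,\qquad D=(n_0!)^{n_0},\qquad g_0=D/\theta.
\]
Given $g\ge g_0$, let $g'$ be the least multiple of $D$ with $g'\ge g$. Then $g'\le(1+\theta)g$.

If $n\le n_0$, the claim follows from Corollary \ref{exact}, applied with $g'$, and Lemma \ref{monotone}. If $w\le2\theta n$, it follows from Proposition \ref{GS}. So assume that $n>n_0$ and $w>2\theta n$.

Let $b=\lceil n/k\rceil$ and $\beta=w/(bk)$. Since $bk\le n+k\le(1+\theta)n$, we have $\beta\ge3\theta/2$. Thus $u=\lfloor(\beta-\theta)k\rfloor$ satisfies $1\le u\le k$. Hoeffding's inequality for sampling without replacement \cite{Hoeffding} states that a sample of size $k$ has at most $(\beta-\theta)k$ successes with probability at most $e^{-2\theta^2k}$, if $\beta$ is the fraction of successes in the population. Hence $\eta\le e^{-2\theta^2k}$. Moreover $k-u+1\le(1-\beta+2\theta)k$, so
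\[
(k-u+1)b\le bk-w+2\theta bk\le n-w+4\theta n.
\]

Let $s=\theta b/(10k)$, which is at least $3$, and choose a prime $p$ with $2s\le p\le4s$. Then $p-1\ge s$ and $p+1\le5s$. Consequently
\[
2k(p+1)\le\theta b,\qquad
\frac{(k+1)b\eta}{p-1}\le\frac{20k^2\eta}{\theta}\le\theta.
\]
The number $(k-u+1)^{k-1}$ divides $D$, and so it divides $g'$. Lemma \ref{monotone} and Theorem \ref{lift} now give
\[
\rho(n,g,w)\ge\rho(bk,g',w)\ge\frac{1-\theta}{(1+\theta)^2\,(n-w+4\theta n)\,g}.
\]
Finally, $(1-\theta)/(1+\theta)^2\ge1-3\theta\ge1-\varepsilon$.\qed

Combining this with Proposition \ref{johnson} gives the asymptotic formula.

\begin{corollary} \label{linear}
Fix $\gamma>0$. As $g\to\infty$,
\[
A(n,g,w)=(1-o(1))\frac{{n\choose w-1}g^{w-1}}{w},
\]
uniformly over all $n$ and all $1\le w\le(1-\gamma)n$.
\end{corollary}

In the language of designs, one sufficiently large group size yields packings which cover all but an arbitrarily small fraction of the transversal $(w-1)$-sets, simultaneously for every number of groups and every block size up to $(1-\gamma)n$. Table \ref{tbl} compares the bounds.

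\begin{table}[!htb]
\centering
\caption{Ratio of the lower bound to the upper bound of Proposition \ref{johnson}, as $n\to\infty$}
\label{tbl}
\smallskip
\begin{tabular}{c|cc}
Range & Proposition \ref{GS} & This paper\\
\hline
$w\sim\beta n$ with $0<\beta<1$, and $g\to\infty$ & $1-\beta+o(1)$ & $1-o(1)$\\
$(n-w)g=\Theta(n)$ & $\Theta(1/g)$ & at least $3/16$\\
$w<n$ and $(n-w)g=o(n)$ & $(1+o(1))/g$ & $1-o(1)$\\
\end{tabular}
\end{table}

\section{Codes without a weight constraint} \label{free}

Let $A_Z(n,q)$ be the largest size of a code in $\{0,1,\dots,q-1\}^n$ in which no word can be obtained from two different codewords by at most one error. A code with minimum Hamming distance $3$ has this property, but it has at most $q^n/(1+n(q-1))$ words. The optimal codes are larger by a factor of order $\min\{n,q\}$.

\begin{theorem}
For all $n\ge1$ and $q\ge2$,
\[
\frac{3}{32}\cdot\frac{q^n}{2n+q}\le A_Z(n,q)\le q^n\min\Big\{\frac1q,\frac3n\Big\}.
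\]
\end{theorem}

\pf
Two words which differ only in the first position can both be received as the word with $0$ in that position. Hence $A_Z(n,q)\le q^{n-1}$. The codewords of weight $w$ form an $(n,g,w)$-code, so Proposition \ref{johnson} also gives
\[
A_Z(n,q)\le\sum_{w=0}^{n-1}\frac{{n\choose w}g^w}{w+1}+g^{n-1}
\le\frac{q^{n+1}}{(n+1)g}+\frac{q^n}{n}\le\frac{3q^n}{n}.
\]

For the lower bound, take the union of optimal $(n,g,w)$-codes over all $w$ of one parity. Codewords whose weights differ by at least $2$ cannot be confused, so this union corrects one error. Let $\lambda(w)=(n-w+1)g+w+1$. By Corollary \ref{order} and the values at $w=0$ and $w=n$, we have $\rho(n,g,w)\ge3/(16\lambda(w))$ for every $w$. A uniformly random word has mean weight $ng/q$, so the mean of $\lambda(w)$ is $2ng/q+q\le2n+q$. Choosing the better parity and applying Jensen's inequality, we obtain
\[
A_Z(n,q)\ge\frac12\sum_{w=0}^n\frac{3{n\choose w}g^w}{16\lambda(w)}\ge\frac{3}{32}\cdot\frac{q^n}{2n+q}.
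\]
\qed

\section{Conclusions} \label{conclusion}

We have determined, up to absolute constants, the size of optimal single-error-correcting codes for the $q$-ary Z-channel, for every length, alphabet and weight. The Johnson bounds give the exact leading constant when $(n-w)g=o(n)$, and when $g\to\infty$ with $w/n$ bounded away from $1$.

The leading constant is not determined here in two cases. The first is fixed $g$ with $w/n$ fixed in $(0,1)$. It includes the classical problem of binary constant weight codes with distance $4$, for which our results give no improvement. The second is the range in which $n-w=o(n)$ but $(n-w)g$ is not $o(n)$. Theorem \ref{main} reaches only the part of this range in which $(n-w)/n$ tends to zero slowly in terms of $g$. Going further by the same method would require a version of Lemma \ref{base} with a much smaller alphabet.

\begin{thebibliography}{99}

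\bibitem{BPP}
N.~Bansal, R.~A. Pendavingh, and J.~G. van~der Pol.
\newblock On the number of matroids.
\newblock {\em Combinatorica}, 35(3):253--277, 2015.

\bibitem{EIL}
D.~Ellis, M.-R. Ivan, and I.~Leader.
\newblock Tur\'an densities for daisies and hypercubes.
\newblock {\em Bull. Lond. Math. Soc.}, 56, 2024.

\bibitem{Forney}
G.~D. Forney.
\newblock On decoding BCH codes.
\newblock {\em IEEE Trans. Inform. Theory}, 11(4):549--557, 1965.

\bibitem{FR}
P.~Frankl and V.~R\"odl.
\newblock Near perfect coverings in graphs and hypergraphs.
\newblock {\em European J. Combin.}, 6(4):317--326, 1985.

\bibitem{Godsil}
C.~Godsil and G.~Royle.
\newblock {\em Algebraic Graph Theory}.
\newblock Springer, New York, 2001.

\bibitem{GS}
R.~L. Graham and N.~J.~A. Sloane.
\newblock Lower bounds for constant weight codes.
\newblock {\em IEEE Trans. Inform. Theory}, 26(1):37--43, 1980.

\bibitem{Hanani}
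H.~Hanani.
\newblock On some tactical configurations.
\newblock {\em Canad. J. Math.}, 15:702--722, 1963.

\bibitem{Hoeffding}
W.~Hoeffding.
\newblock Probability inequalities for sums of bounded random variables.
\newblock {\em J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{Johnson}
S.~M. Johnson.
\newblock A new upper bound for error-correcting codes.
\newblock {\em IRE Trans. Inform. Theory}, 8(3):203--207, 1962.

\bibitem{KP}
G.~A. Kabatianskii and V.~I. Panchenko.
\newblock Unit sphere packings and coverings of the Hamming space.
\newblock {\em Probl. Inf. Transm.}, 24(4):261--272, 1988.

\bibitem{Mills}
W.~H. Mills.
\newblock On the existence of H designs.
\newblock {\em Congr. Numer.}, 79:129--141, 1990.

\bibitem{PS}
N.~Pippenger and J.~Spencer.
\newblock Asymptotic behavior of the chromatic index for hypergraphs.
\newblock {\em J. Combin. Theory Ser. A}, 51(1):24--42, 1989.

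\bibitem{Potapov}
V.~N. Potapov.
\newblock On the multidimensional permanent and $q$-ary designs.
\newblock {\em Sib. Electron. Math. Rep.}, 11:451--456, 2014.

\bibitem{VT}
R.~R. Varshamov and G.~M. Tenengolts.
\newblock Codes which correct single asymmetric errors.
\newblock {\em Avtomat. i Telemekh.}, 26(2):288--292, 1965.

\bibitem{Covering}
The minimum density of binary covering codes.
\newblock Preprint, arXiv:2612.45940.

\end{thebibliography}

\end{document}
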